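\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\mbZ}{\mathbb Z}
\newcommand{\mbC}{\mathbb C}
\newcommand{\mbQ}{\mathbb Q}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\oH}{\overline H}
\newcommand{\oh}{\overline h}
\newcommand{\of}{\overline f}
\newcommand{\od}{{\overline d}}
\newcommand{\mcF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\vs}{\varsigma}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\Coef}{\mathrm{Coef}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\virt}{\mathrm{virt}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

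\begin{document}

\title[A short proof of the Blot--Buryak theorem]{A short proof of the Blot--Buryak theorem on quantum intersection numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum intersection numbers are the Taylor coefficients of the logarithm of a distinguished tau-function of the quantum KdV hierarchy. Blot and Buryak proved that the stationary Gromov--Witten invariants of $(\CP^1,0,\infty)$ with a Hodge class and total ramification over $0$ are polynomials in the profile over $\infty$, and that quantum intersection numbers occur among their coefficients. We derive both statements from one recursion, which is read off from the degeneration formula for connected curves. The disconnected invariants and the expansion of multiple star products used in the original proof are not needed. For the trivial Hodge class we solve the recursion by hand, and so obtain Blot's formula for the purely quantum intersection numbers without the infinite wedge formalism.
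\end{abstract}


\maketitle

\section{Introduction}

By the theorem conjectured by Witten~\cite{Wit91} and proved by Kontsevich~\cite{Kon92}, the integrals $\langle\tau_{d_1}\ldots\tau_{d_n}\rangle_g:=\int_{\oM_{g,n}}\psi_1^{d_1}\cdots\psi_n^{d_n}$ over the moduli spaces of stable curves can be computed from the Hamiltonians $\oh_d$ of the Korteweg--de Vries (KdV) hierarchy. One starts with the variational derivative $\frac{\delta\oh_{d_1}}{\delta u}$, takes its Poisson brackets with $\oh_{d_2},\ldots,\oh_{d_n}$ in turn, and sets $u_j:=\p_x^ju$ equal to~$\delta_{j,1}$. The result is $\sum_g\eps^{2g}\langle\tau_0\tau_{d_1}\ldots\tau_{d_n}\rangle_g$.

\medskip

Buryak and Rossi~\cite{BR16} deformed the $\oh_d$ to \emph{quantum Hamiltonians} $\oH_d=\oh_d+O(\hbar)$, which commute with respect to a star product (see Section~\ref{sec:numbers}). With commutators in place of Poisson brackets, the recipe above produces the differential polynomials
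$$
\Omega_{\od}:=\hbar^{1-n}\left[\ldots\left[\frac{\delta\oH_{d_1}}{\delta u},\oH_{d_2}\right],\ldots,\oH_{d_n}\right],\qquad \od=(d_1,\ldots,d_n)\in\mbZ_{\ge0}^n,\quad n\ge1.
$$
According to~\cite{BDGR20,Blo22}, there is a series $\mcF^{(q)}\in\mbC[[t_0,t_1,\ldots,\eps,\hbar]]$ such that
\begin{align}
&\left.\frac{\p^{n+1}\mcF^{(q)}}{\p t_0\p t_{d_1}\ldots\p t_{d_n}}\right|_{t_*=0}=\Omega_{\od}\big|_{u_j=\delta_{j,1}},\label{eq:definition}\\
&\frac{\p\mcF^{(q)}}{\p t_0}=\sum_{j\ge0}t_{j+1}\frac{\p\mcF^{(q)}}{\p t_j}+\frac{t_0^2}{2}-\frac{i\hbar}{24}.\label{eq:string}
\end{align}
It is unique up to its constant term, which plays no role here. Its normalized coefficients
\begin{equation}\label{eq:normalization}
\langle\tau_{d_1}\ldots\tau_{d_n}\rangle_{l,g-l}:=i^{\sum d_j-3g-n+3}\,\Coef_{\eps^{2l}\hbar^{g-l}}\left.\frac{\p^n\mcF^{(q)}}{\p t_{d_1}\ldots\p t_{d_n}}\right|_{t_*=0}
\end{equation}
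are the \emph{quantum intersection numbers}.

\medskip

For $l=g$ these are the classical numbers. The opposite, purely quantum, case $l=0$ was computed by Blot~\cite{Blo22}. With $S(t):=\frac{e^{t/2}-e^{-t/2}}{t}$ and $Z:=\sum z_j$, his result reads
\begin{equation}\label{eq:Blot}
\sum_{d_1,\ldots,d_n\ge0}\langle\tau_{d_1}\ldots\tau_{d_n}\rangle_{0,g}\,z_1^{d_1}\cdots z_n^{d_n}=Z^{2g-3+n}\,\Coef_{t^{2g}}\frac{\prod_{j=1}^nS(z_jt)}{S(t)},\qquad n\ge1+2\delta_{g,0}.
\end{equation}
Multiplied by $(2g-1+n)!\,Z$, the right-hand side becomes the formula of Goulden, Jackson and Vakil~\cite{GJV05} for one-part double Hurwitz numbers.

\medskip

For arbitrary $l$, Blot and Buryak~\cite{BB24} found an interpretation in Gromov--Witten theory. Let $\mu$ and $\nu$ be nonempty tuples of positive integers with equal sums. We write $\oM^\circ_{g,n}(\CP^1,\mu,\nu)$ for the space of stable relative maps~\cite{Li01} to $(\CP^1,0,\infty)$ with a connected source of genus $g$, with $n$ marked points, and with labeled ramification profiles $\mu$ over $0$ and $\nu$ over $\infty$. It carries cotangent line classes $\psi_j$, evaluation maps $\ev_j$, and the Chern classes $\lambda_l$ of the Hodge bundle. Let $\omega\in H^2(\CP^1,\mbQ)$ be the class of a point, and put
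$$
\Big\langle\mu,\lambda_l\prod_{j=1}^n\tau_{d_j}(\omega),\nu\Big\rangle^\circ_g:=\int_{[\oM^\circ_{g,n}(\CP^1,\mu,\nu)]^\virt}\lambda_l\prod_{j=1}^n\psi_j^{d_j}\ev_j^*(\omega).
$$
This number can be nonzero only if
\begin{equation}\label{eq:dimension}
2g-2+\ell(\mu)+\ell(\nu)=l+\sum d_j\qquad\text{and}\qquad l\le g,
\end{equation}
where $\ell$ denotes the length of a tuple.

\begin{theorem}[\cite{BB24}]\label{theorem:main}
Fix $g,l\ge0$, $n\ge1$ and $\od\in\mbZ^n_{\ge0}$. For positive integers $a_1,\ldots,a_k$ with sum $A$, set
$$
P_{g,l,\od}(a_1,\ldots,a_k):=\Big\langle A,\lambda_l\prod_{j=1}^n\tau_{d_j}(\omega),(a_1,\ldots,a_k)\Big\rangle^\circ_g.
$$
\begin{enumerate}
\item For every $k\ge1$, the function $P_{g,l,\od}(a_1,\ldots,a_k)$ is a polynomial. Its degree is at most $2g+n-1$, and its parity is that of $n-1$.

\smallskip

\item With $k:=\sum d_j-2g+l+1$, one has
$$
\langle\tau_0\tau_{d_1}\ldots\tau_{d_n}\rangle_{l,g-l}=
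\begin{cases}
\frac{1}{k!}\Coef_{a_1\cdots a_k}P_{g,l,\od},&\text{if $k\ge1$},\\[2pt]
(-1)^g\int_{\oM_{g,2}}\lambda_g\lambda_l\psi_1^{d_1},&\text{if $k=0$ and $n=1$},\\[2pt]
0,&\text{otherwise}.
\end{cases}
$$
\end{enumerate}
\end{theorem}

\begin{remark}
In~\cite{BB24} the polynomial is said to have degree $2g+n-1$. This has to be read as an upper bound, since $P_{g,l,\od}=0$ whenever~\eqref{eq:dimension} fails.
\end{remark}

The only proof of the theorem known to us is the original one. It applies the degeneration formula to invariants with a possibly disconnected source, expands the three such invariants that occur into connected ones, and cancels the contributions of the components of degree zero. The outcome is matched with an iterated nonassociative truncation of the star product. Assertion~1 is then imported from the analysis of $n$-fold star products in~\cite[Section~6]{Blo22}. Finally, \eqref{eq:Blot} is deduced with the infinite wedge formalism of~\cite{OP06}. Later, Blot, Lewa\'nski and Shadrin~\cite{BLS24} obtained other expressions for the quantum intersection numbers, through rubber integrals and $\Omega$-classes, and recovered~\eqref{eq:Blot} from an orbifold ELSV formula.

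\medskip

In this paper we give a shorter argument, built on one explicit operator $T_d$ that adds an insertion $\tau_d(\omega)$. It differs from the original in three places.
\begin{itemize}
\item The source stays connected throughout. Every piece of a degenerate map then has positive degree, so total ramification over $0$ allows only one piece on that side. The degeneration formula is already the recursion given by $T_d$, and there is nothing to cancel.

\smallskip

\item No multiple star product is expanded. Assertion~1 follows from the recursion by a degree count, without reference to the quantum hierarchy. Assertion~2 follows because a single commutator with $\oH_d$ acts by the same operator.

\smallskip

\item For $l=0$ the recursion is solved by an elementary identity, which replaces the infinite wedge computation.
\end{itemize}
Beyond what is needed to state the theorem, its proof quotes the degeneration formula, the rigidification of rubber maps, and two basic properties of the double ramification cycle. All of these are used in~\cite{BB24} as well.

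\medskip

The idea of degenerating the target and comparing the result with the positive Fourier modes of $\Omega_\od$ is due to Blot and Buryak, and our recursion is the identity they reach after their cancellation. That a stationary descendant acts as a quantum Hamiltonian is known, in the absence of Hodge classes, from symplectic field theory~\cite{Eli07,Ros08}; see also~\cite{OP06,CJMR16}. Smaller debts are recorded where they arise.

\subsection{Plan of the paper}

Section~\ref{sec:numbers} contains the definitions. Theorem~\ref{theorem:main} is proved in Section~\ref{sec:proof}, and formula~\eqref{eq:Blot} in Section~\ref{sec:Blot}.

\subsection{Notations and conventions}

\begin{itemize}
\item We write $[k]:=\{1,\ldots,k\}$. For a tuple $a=(a_1,\ldots,a_k)$ and $J\subset[k]$, the subtuple indexed by $J$ is $a_J$, and the complementary one is $a_{J^c}$. The sums of the entries of $a$ and $a_J$ are $A$ and $A_J$. A tuple is \emph{positive} if all its entries are positive integers.

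\smallskip

\item We give $\eps$ degree $-1$, $\hbar$ degree $-2$, and the entries of tuples degree $1$. A polynomial has \emph{type $s$} if the degrees of all its monomials lie in $\{s,s-2,s-4,\ldots\}$. Types add under multiplication.

\smallskip

\item Integrals over $\oM_{g,n}$ with $2g-2+n\le0$ are zero.
\end{itemize}

\section{Quantum intersection numbers}\label{sec:numbers}

This section explains the terms in~\eqref{eq:definition}, following~\cite{BR16}.

\subsection{Differential polynomials and the star product}

A \emph{differential polynomial} is an element $f$ of $\mbC[[u_0]][u_1,u_2,\ldots][[\eps,\hbar]]$. The substitution $u_j=\sum_{c\in\mbZ}(ic)^jp_ce^{icx}$ identifies it with a Fourier series whose modes lie in $\mbC[p_1,p_2,\ldots][[p_0,p_{-1},\ldots,\eps,\hbar]]$. The \emph{local functional} $\of$ is the zeroth mode with its constant term removed. By the chain rule, its variational derivative is
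\begin{equation}\label{eq:variational}
\frac{\delta\of}{\delta u}:=\sum_{j\ge0}(-\p_x)^j\frac{\p f}{\p u_j}=\sum_{c\in\mbZ}\frac{\p\of}{\p p_{-c}}e^{icx}.
\end{equation}
The \emph{star product}, applied to Fourier series mode by mode, is
\begin{equation}\label{eq:star}
f\star h:=\sum_{r\ge0}\frac{(i\hbar)^r}{r!}\sum_{b\in\mbZ_{\ge1}^r}b_1\cdots b_r\,\frac{\p^rf}{\p p_{b_1}\ldots\p p_{b_r}}\,\frac{\p^rh}{\p p_{-b_1}\ldots\p p_{-b_r}}.
\end{equation}
The commutator $[f,\oh]:=f\star\oh-\oh\star f$ of a differential polynomial and a local functional is again a differential polynomial~\cite{BR16}. This gives a meaning to the substitution in~\eqref{eq:definition}.

\subsection{Double ramification cycles and the quantum Hamiltonians}

Let $c=(c_1,\ldots,c_m)$ be a tuple of integers with sum zero. Consider the stable maps to rubber $\CP^1$ whose profiles over $0$ and $\infty$ are given by the positive and the negative entries of $c$, the zero entries being marked points. The \emph{double ramification cycle} $\DR_g(c)\in H^{2g}(\oM_{g,m},\mbQ)$ is Poincar\'e dual to the push-forward of the virtual class of their moduli space. We use two of its properties.
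\begin{itemize}
\item On the hyperplane $\sum c_j=0$, the integral $\int_{\oM_{g,m+1}}\lambda_l\psi_1^d\,\DR_g(0,c)$ is given by an even polynomial in $c$ of degree at most $2g$ \cite[Proposition~B.1]{BR16}.

\smallskip

\item $\DR_g(0,\ldots,0)=(-1)^g\lambda_g$; see~\cite{JPPZ17}.
\end{itemize}

\medskip

In genus $g$, put $\Lambda:=\sum_{l=0}^g(i\hbar)^{g-l}(-\eps^2)^l\lambda_l$. For $d\ge0$, define a symmetric function of $c$ by
$$
D_d(c):=\sum_{g\ge0}\int_{\oM_{g,m+1}}\Lambda\,\psi_1^d\,\DR_g(0,c).
$$
We set $D_d(c):=0$ if $c$ is empty or has nonzero sum. For dimension reasons, only terms with $g+m\le d+2$ contribute. Thus $D_d$ vanishes for $m>d+2$, and for each $m$ it is given on the hyperplane $\sum c_j=0$ by a polynomial of type $0$. The quantum Hamiltonians are the local functionals
\begin{equation}\label{eq:Hamiltonians}
\oH_d:=\sum_{m\ge1}\frac{1}{m!}\sum_{c\in\mbZ^m}D_d(c)\,p_{c_1}\cdots p_{c_m}.
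\end{equation}

\section{Proof of Theorem~\ref{theorem:main}}\label{sec:proof}

We treat all genera at once. A bracket $\langle\ldots\rangle^\circ$ without a subscript denotes the sum over $g\ge0$, which is finite by~\eqref{eq:dimension}. For a nonempty positive tuple $a=(a_1,\ldots,a_k)$, let
$$
P_\od(a):=\Big\langle A,\Lambda\prod_{j=1}^n\tau_{d_j}(\omega),a\Big\rangle^\circ=\sum_{g\ge l\ge0}i^{g+l}\eps^{2l}\hbar^{g-l}P_{g,l,\od}(a).
$$
Define an operator $T_d$ on symmetric functions $F$ of such tuples by
\begin{equation}\label{eq:T}
(T_dF)(a):=\sum_{\emptyset\ne J\subset[k]}\ \sum_{r\ge1}\frac{(i\hbar)^{r-1}}{r!}\sum_{\substack{b\in\mbZ_{\ge1}^r\\b_1+\ldots+b_r=A_J}}b_1\cdots b_r\,F(b,a_{J^c})\,D_d(-b,a_J).
\end{equation}
Only terms with $r\le d+1$ are nonzero, whatever the value of $a$. We will show that
\begin{equation}\label{eq:recursion}
P_{(d)}(a)=D_d(-A,a),\qquad P_{(\od,d)}=T_dP_\od.
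\end{equation}
We first derive the two assertions from this recursion, and then prove it.

\subsection{Proof of assertion 1}

The following lemma is well known (see~\cite[Appendix~A]{BR16}). We include a proof.

\begin{lemma}\label{lemma:sum}
Let $m_1,\ldots,m_r\ge1$ and $M:=\sum m_j+r-1$. For $N\ge1$, the sum of $b_1^{m_1}\cdots b_r^{m_r}$ over the positive tuples $b$ with $\sum b_j=N$ is a polynomial in $N$ of type $M$.
\end{lemma}

\begin{proof}
In the variable $y:=\frac{1+q}{1-q}$ we have $q\p_q=\frac{y^2-1}{2}\p_y$. Hence, for $m\ge1$, the series
$$
L_m:=\sum_{N\ge1}N^mq^N=\tfrac12(q\p_q)^my
$$
is a polynomial in $y$ that is divisible by $y^2-1$, has degree exactly $m+1$, and has the parity of $m+1$. So the $L_m$ form a basis of $(y^2-1)\mbQ[y]$. The product $L_{m_1}\cdots L_{m_r}$ lies in this space and has degree and parity $M+1$. It is therefore a linear combination of $L_M,L_{M-2},\ldots$. Now take the coefficient of $q^N$.
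\end{proof}

Assertion~1 says that $P_\od$ is, for each $k$, a polynomial of type $n-1$. By~\eqref{eq:recursion} this holds for $n=1$, and it remains to see that $T_d$ raises the type by one. Let $F$ have type $s$ for each number of arguments. On the range of summation, $b_1\cdots b_rF(b,a_{J^c})D_d(-b,a_J)$ is given by a polynomial of type $s+r$, all of whose monomials are divisible by $b_1\cdots b_r$. By the lemma with $N=A_J$, its sum over $b$ is a polynomial of type $s+2r-1$. The factor $\hbar^{r-1}$ lowers the type to $s+1$, as required.

\subsection{Proof of assertion 2}

For a series $f$ in the variables $p_c$, or a Fourier series of such, define its \emph{symbol} by
$$
\sigma_f(c_1,\ldots,c_m):=\left.\frac{\p^mf}{\p p_{c_1}\ldots\p p_{c_m}}\right|_{p_*=0,\ x=0},\qquad m\ge0.
$$
By~\eqref{eq:Hamiltonians} and~\eqref{eq:variational}, the symbol of $\oH_d$ is $D_d$, and that of $\frac{\delta\oH_d}{\delta u}$ is $a\mapsto D_d(-A,a)$. The Leibniz rule applied to~\eqref{eq:star} gives
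$$
\sigma_{f\star h}(a)=\sum_{J}\sum_{r\ge0}\frac{(i\hbar)^r}{r!}\sum_{b\in\mbZ_{\ge1}^r}b_1\cdots b_r\,\sigma_f(b,a_{J^c})\,\sigma_h(-b,a_J),
$$
where $J$ runs over all sets of indices of $a$. Let $a$ be positive, possibly empty. Since $D_d$ vanishes on all such tuples, $\sigma_{\oH_d\star f}(a)=0$. In $\sigma_{f\star\oH_d}(a)$ only the terms with $J\ne\emptyset$ and $\sum b_j=A_J$ survive. Thus the symbol of $[f,\oH_d]$ vanishes on the empty tuple and equals $i\hbar\,T_d\sigma_f$ on nonempty positive tuples. Comparing with~\eqref{eq:recursion}, we get by induction on $n$
\begin{equation}\label{eq:symbol}
\sigma_{\Omega_\od}(\emptyset)=\delta_{n,1}D_{d_1}(0),\qquad\sigma_{\Omega_\od}(a)=i^{n-1}P_\od(a)\quad\text{for nonempty positive $a$}.
\end{equation}

\medskip

The symbol of a monomial $u_{s_1}\cdots u_{s_m}$ is the polynomial $\sum_{\pi\in S_m}\prod_j(ic_{\pi(j)})^{s_j}$ on tuples of length $m$, and is zero on other tuples. Its coefficient of $c_1\cdots c_m$ is $i^mm!$ if all $s_j=1$, and is zero otherwise. So every differential polynomial $f$ satisfies (cf.~\cite[Lemma~6.2]{BDGR18})
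$$
f\big|_{u_j=\delta_{j,1}}=\sum_{m\ge0}\frac{i^{-m}}{m!}\Coef_{c_1\cdots c_m}\sigma_f(c_1,\ldots,c_m).
$$
A polynomial is determined by its values on positive tuples, so for $f=\Omega_\od$ we may substitute~\eqref{eq:symbol}. Using $\DR_g(0,0)=(-1)^g\lambda_g$, we find that the coefficient of $\eps^{2l}\hbar^{g-l}$ in~\eqref{eq:definition} is
$$
i^{g+l+n-1}\left(\delta_{n,1}(-1)^g\int_{\oM_{g,2}}\lambda_g\lambda_l\psi_1^{d_1}+\sum_{m\ge1}\frac{i^{-m}}{m!}\Coef_{a_1\cdots a_m}P_{g,l,\od}(a_1,\ldots,a_m)\right).
$$
Let $k=\sum d_j-2g+l+1$. For dimension reasons, the first term vanishes unless $k=0$, and the $m$-th term of the sum vanishes unless $m=k$. The factor that~\eqref{eq:normalization} attaches to $\langle\tau_0\tau_{d_1}\ldots\tau_{d_n}\rangle_{l,g-l}$ is $i^{\sum d_j-3g-n+2}=i^{k-(g+l+n-1)}$. All powers of $i$ cancel, and assertion~2 follows.

\subsection{Proof of~\eqref{eq:recursion}}

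We begin with one marked point, where the argument is that of~\cite[Lemma~3.1]{BB24}. Let
$$
\st\colon\oM^\circ_{g,1}(\CP^1,\mu,\nu)\to\oM_{g,1+\ell(\mu)+\ell(\nu)}
$$
be the map that keeps the source, with its marked and relative points, and stabilizes it. The \emph{rigidification lemma} \cite[Lemma~2]{MP06} says that $\ev_1^*(\omega)\cap[\oM^\circ_{g,1}(\CP^1,\mu,\nu)]^\virt$ pushes forward to the virtual class of the space of rubber maps. Its push-forward under $\st$ is therefore dual to $\DR_g(0,\mu,-\nu)$.

A component of the source on which the map is nonconstant covers a component of the expanded target, so it has a node or a relative point over each of the two ends of the latter. A rational component on which the map is constant has at least three special points. Hence $\st$ contracts only rational components with two special points, none of which carries the marked point, and so $\psi_1=\st^*\psi_1$. Also $\lambda_l=\st^*\lambda_l$. The projection formula and the evenness of $D_d$ give
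\begin{equation}\label{eq:one point}
\langle\mu,\Lambda\tau_d(\omega),\nu\rangle^\circ=D_d(-\mu,\nu).
\end{equation}
The case $\mu=(A)$ is the first equation in~\eqref{eq:recursion}.

\medskip

Next we recall the \emph{degeneration formula} for connected sources \cite[Theorem~3.15]{Li02}. (See \cite[Section~1.3]{OP06} for target curves with relative points, and \cite[Section~4]{AF16} for the factorization over vertices.) Degenerate $\CP^1$ to two lines $X_0\ni0$ and $X_\infty\ni\infty$ meeting at a node, and send each of the $n$ point conditions to one of the two lines. Then
\begin{equation}\label{eq:degeneration}
\Big\langle\mu,\Lambda\prod_{j=1}^n\tau_{d_j}(\omega),\nu\Big\rangle^\circ=\sum_\Gamma(i\hbar)^{h^1(\Gamma)}\,\frac{w_1\cdots w_m}{m!}\prod_{v}\Big\langle\mu_v,\Lambda\prod_{j\in I_v}\tau_{d_j}(\omega),\nu_v\Big\rangle^\circ.
\end{equation}
The sum is over the isomorphism classes of \emph{connected} graphs $\Gamma$ with the following structure.
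\begin{itemize}
\item Each vertex $v$ lies over $X_0$ or over $X_\infty$. The edges join vertices over different lines, are numbered $1,\ldots,m$, and have positive integer weights $w_1,\ldots,w_m$.

\smallskip

\item The parts of $\mu$ are distributed among the vertices over $X_0$, and those of $\nu$ among the vertices over $X_\infty$. Each marked point is placed at a vertex over the line chosen for it, and $I_v$ is the set of marked points at $v$.

\smallskip

\item Over $X_0$, the tuple $\mu_v$ consists of the parts of $\mu$ at $v$, and $\nu_v$ of the weights of the edges at $v$. Over $X_\infty$, the tuple $\mu_v$ consists of the weights, and $\nu_v$ of the parts of $\nu$. At every vertex, $\mu_v$ and $\nu_v$ have equal sums.
\end{itemize}
The factor $(i\hbar)^{h^1(\Gamma)}$ appears because the Hodge bundle of a glued curve is an extension of a trivial bundle of rank $h^1(\Gamma)$ by the sum of the Hodge bundles of the pieces.

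\medskip

Apply~\eqref{eq:degeneration} to $P_{(\od,d)}(a)$, sending the last point condition to $X_\infty$ and the others to $X_0$. The graph $\Gamma$ is connected and has vertices over both lines, so every vertex has an edge. Hence all the tuples $\mu_v$ and $\nu_v$ are nonempty. As $\mu=(A)$ has a single part, \emph{there is exactly one vertex over~$X_0$}.

At a vertex without marked points, \eqref{eq:dimension} forces $g+\ell(\mu_v)+\ell(\nu_v)\le2$. Such a vertex therefore has genus $0$ and $\mu_v=\nu_v=(a_j)$ for some $j$. It represents the cover $z\mapsto z^{a_j}$ and contributes $1/a_j$, which cancels the weight of its only edge.

The remaining vertex over $X_\infty$ carries the last marked point, a nonempty subtuple $a_J$, and $r\ge1$ edges. Their weights, listed in the order of their numbers, form a tuple $b$ with sum~$A_J$. By~\eqref{eq:one point} this vertex contributes $D_d(-b,a_J)$. The vertex over $X_0$ contributes $P_\od(b,a_{J^c})$, and $h^1(\Gamma)=r-1$. Given $J$ and $b$, the graph is determined by the numbers of the other $m-r$ edges, which can be chosen in $m!/r!$ ways. So the pair $(J,b)$ contributes
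$$
\frac{(i\hbar)^{r-1}}{r!}\,b_1\cdots b_r\,P_\od(b,a_{J^c})\,D_d(-b,a_J),
$$
and the total is $(T_dP_\od)(a)$. This proves~\eqref{eq:recursion}, and with it Theorem~\ref{theorem:main}.\qed

\section{A short proof of formula~\eqref{eq:Blot}}\label{sec:Blot}

In this section we set $\eps=0$ and $i\hbar=1$ in $D_d$, $T_d$ and $P_\od$. The only additional input is \cite[Theorem~1]{BSSZ15}: for nonzero integers $c_1,\ldots,c_m$ with sum zero,
$$
\int_{\oM_{g,m+1}}\psi_1^{2g-2+m}\,\DR_g(0,c)=\Coef_{z^{2g}}\frac{\prod_jS(c_jz)}{S(z)}.
$$
In terms of $\vs(z):=e^{z/2}-e^{-z/2}$ and $E_z(c):=\prod_j\frac{\vs(c_jz)}{c_j}$, this says that
\begin{equation}\label{eq:BSSZ}
\sum_{d\ge0}z^{d+1}D_d(c)=\frac{E_z(c)}{\vs(z)}.
\end{equation}
The next lemma is a bosonic form of the commutation relation between the operators $\mathcal E_r(z)$ of~\cite{OP06}. Its proof is the usual computation with vertex operators, written out in coefficients.

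\begin{lemma}\label{lemma:shift}
The operator $T(z):=\sum_{d\ge0}z^{d+1}T_d$ satisfies
$$
\left(T(z)\frac{E_w}{\vs(w)}\right)(a)=\vs(Az)\,\frac{E_{z+w}(a)}{\vs(z+w)}.
$$
\end{lemma}

\begin{proof}
By~\eqref{eq:T} and~\eqref{eq:BSSZ}, the left-hand side equals
$$
\sum_{J\ne\emptyset}\frac{E_z(a_J)E_w(a_{J^c})}{\vs(z)\vs(w)}\,\Coef_{q^{A_J}}\exp\Bigg(\sum_{b\ge1}\frac{\vs(bz)\vs(bw)}{b}q^b\Bigg).
$$
The exponential is
$$
\frac{(1-qe^{(z-w)/2})(1-qe^{(w-z)/2})}{(1-qe^{(z+w)/2})(1-qe^{-(z+w)/2})}=1+\vs(z)\vs(w)\sum_{N\ge1}\frac{\vs(N(z+w))}{\vs(z+w)}q^N.
$$
Since $\vs(0)=0$, we may now allow $J=\emptyset$. So the left-hand side multiplied by $\vs(z+w)$ is
$$
\sum_{J\subset[k]}\vs(A_J(z+w))E_z(a_J)E_w(a_{J^c})=\sum_{\pm}\pm\prod_{j=1}^k\frac{e^{\pm a_j(z+w)/2}\vs(a_jz)+\vs(a_jw)}{a_j}.
$$
This equals $\vs(Az)E_{z+w}(a)$, because $e^{\pm(z+w)/2}\vs(z)+\vs(w)=e^{\pm z/2}\vs(z+w)$.
\end{proof}

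The tuples $(b,a_{J^c})$ in~\eqref{eq:T} have the same sum as $a$, so $T(z)$ commutes with multiplication by functions of $A$. Hence~\eqref{eq:recursion}, \eqref{eq:BSSZ} and the lemma give
$$
\sum_{\od}P_\od(a)\prod_{j=1}^nz_j^{d_j+1}=T(z_n)\cdots T(z_2)\left(\frac{\vs(Az_1)}{A}\,\frac{E_{z_1}(a)}{\vs(z_1)}\right)=\frac{\prod_{j=1}^n\vs(Az_j)}{A}\,\frac{E_Z(a)}{\vs(Z)}.
$$
This is the known formula for one-part double Hurwitz numbers with completed cycles; compare \cite[Section~4.5]{SSZ12}. In genus $g$ we have $\sum d_j=2g+k-1$, and therefore
$$
\sum_{\od}P_{g,0,\od}(a)\prod_{j=1}^nz_j^{d_j}=Z^{k-1}A^{n-1}\,\Coef_{t^{2g}}\frac{\prod_{j=1}^nS(Az_jt)\prod_{j=1}^kS(a_jZt)}{S(Zt)}.
$$

\medskip

Let $n\ge2$, and apply $\frac{1}{k!}\Coef_{a_1\cdots a_k}$ to this identity. The factors $S(a_jZt)=1+O(a_j^2)$ can be dropped. What is left is $Z^{k-1}Q(A)$, where $Q$ is a polynomial in $A$ that does not depend on $k$ and has $Q(0)=0$. The result is $Z^{k-1}\Coef_{A^k}Q$, and its sum over $k\ge1$ is $Q(Z)/Z$. Denote the left-hand side of~\eqref{eq:Blot} by $W_{g,n}(z_1,\ldots,z_n)$. By Theorem~\ref{theorem:main}, we have shown that
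$$
W_{g,n+1}(0,z_1,\ldots,z_n)=Z^{n-2}\,\Coef_{t^{2g}}\frac{\prod_jS(Zz_jt)}{S(Zt)}=Z^{2g-2+n}\,\Coef_{t^{2g}}\frac{\prod_jS(z_jt)}{S(t)}.
$$
For $n\ge1+2\delta_{g,0}$, the string equation~\eqref{eq:string} says that $W_{g,n+1}(0,z_1,\ldots,z_n)=Z\,W_{g,n}(z_1,\ldots,z_n)$. This proves~\eqref{eq:Blot} when $n\ge2$. The remaining case $n=1$, $g\ge1$ follows from the case $n=2$, since $z_1W_{g,1}(z_1)=W_{g,2}(0,z_1)$.\qed

\begin{thebibliography}{BDGR20}

\bibitem[AF16]{AF16} D. Abramovich, B. Fantechi. \emph{Orbifold techniques in degeneration formulas}. Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 16 (2016), 519--579.

\bibitem[Blo22]{Blo22} X. Blot. \emph{The quantum Witten--Kontsevich series and one-part double Hurwitz numbers}. Geom. Topol. 26 (2022), 1669--1743.

\bibitem[BB24]{BB24} X. Blot, A. Buryak. \emph{Quantum intersection numbers and the Gromov--Witten invariants of $\CP^1$}. Lett. Math. Phys. 114 (2024), article 131; arXiv:2402.16464.

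\bibitem[BLS24]{BLS24} X. Blot, D. Lewa\'nski, S. Shadrin. \emph{Cohomological representations of quantum tau functions}. arXiv:2411.03499.

\bibitem[BDGR18]{BDGR18} A. Buryak, B. Dubrovin, J. Gu\'er\'e, P. Rossi. \emph{Tau-structure for the double ramification hierarchies}. Comm. Math. Phys. 363 (2018), 191--260.

\bibitem[BDGR20]{BDGR20} A. Buryak, B. Dubrovin, J. Gu\'er\'e, P. Rossi. \emph{Integrable systems of double ramification type}. Int. Math. Res. Not. 2020, no.~24, 10381--10446.

\bibitem[BR16]{BR16} A. Buryak, P. Rossi. \emph{Double ramification cycles and quantum integrable systems}. Lett. Math. Phys. 106 (2016), 289--317.

\bibitem[BSSZ15]{BSSZ15} A. Buryak, S. Shadrin, L. Spitz, D. Zvonkine. \emph{Integrals of $\psi$-classes over double ramification cycles}. Amer. J. Math. 137 (2015), 699--737.

\bibitem[CJMR16]{CJMR16} R. Cavalieri, P. Johnson, H. Markwig, D. Ranganathan. \emph{A graphical interface for the Gromov--Witten theory of curves}. arXiv:1604.07250.

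\bibitem[Eli07]{Eli07} Y. Eliashberg. \emph{Symplectic field theory and its applications}. International Congress of Mathematicians, Vol.~I, Eur. Math. Soc., Z\"urich, 2007, 217--246.

\bibitem[GJV05]{GJV05} I. P. Goulden, D. M. Jackson, R. Vakil. \emph{Towards the geometry of double Hurwitz numbers}. Adv. Math. 198 (2005), 43--92.

\bibitem[JPPZ17]{JPPZ17} F. Janda, R. Pandharipande, A. Pixton, D. Zvonkine. \emph{Double ramification cycles on the moduli spaces of curves}. Publ. Math. Inst. Hautes \'Etudes Sci. 125 (2017), 221--266.

\bibitem[Kon92]{Kon92} M. Kontsevich. \emph{Intersection theory on the moduli space of curves and the matrix Airy function}. Comm. Math. Phys. 147 (1992), 1--23.

\bibitem[Li01]{Li01} J. Li. \emph{Stable morphisms to singular schemes and relative stable morphisms}. J. Differential Geom. 57 (2001), 509--578.

\bibitem[Li02]{Li02} J. Li. \emph{A degeneration formula of GW-invariants}. J. Differential Geom. 60 (2002), 199--293.

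\bibitem[MP06]{MP06} D. Maulik, R. Pandharipande. \emph{A topological view of Gromov--Witten theory}. Topology 45 (2006), 887--918.

\bibitem[OP06]{OP06} A. Okounkov, R. Pandharipande. \emph{Gromov--Witten theory, Hurwitz theory, and completed cycles}. Ann. of Math. (2) 163 (2006), 517--560.

\bibitem[Ros08]{Ros08} P. Rossi. \emph{Gromov--Witten invariants of target curves via symplectic field theory}. J. Geom. Phys. 58 (2008), 931--941.

\bibitem[SSZ12]{SSZ12} S. Shadrin, L. Spitz, D. Zvonkine. \emph{On double Hurwitz numbers with completed cycles}. J. Lond. Math. Soc. (2) 86 (2012), 407--432.

\bibitem[Wit91]{Wit91} E. Witten. \emph{Two-dimensional gravity and intersection theory on moduli space}. Surveys in Differential Geometry 1 (1991), 243--310.

\end{thebibliography}

\end{document}
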